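\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\D}{\Delta}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lf}{\mathsf{L}}
\newcommand{\Rt}{\mathsf{R}}
\newcommand{\step}[2]{\medskip\noindent(#1)\ \emph{#2}\par\smallskip}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{OBS}[THM]{Observation}
\newtheorem{DEF}[THM]{Definition}

\title{Heroic Sets of Two Tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of tournaments is \emph{heroic} if excluding its members as subtournaments bounds the chromatic number. Berger et al.\ determined the heroic sets of size one, and Kim and Kim gave a necessary condition for size two. We determine all heroic sets of size two. The condition of Kim and Kim turns out not to be sufficient; in particular, their question about the tournament $U_4$ has a negative answer.
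\end{abstract}

\section{Introduction}

Graphs and digraphs are finite and simple. We write $\chi(G)$ and $\omega(G)$ for the chromatic number and the clique number of a graph $G$. The Gy\'arf\'as--Sumner conjecture predicts which pairs of graphs bound the chromatic number when both are excluded as induced subgraphs. This paper solves the corresponding problem for pairs of tournaments.

The \emph{chromatic number} $\chi(T)$ of a tournament $T$ is the least number of transitive subtournaments that cover $V(T)$. We say that $T$ \emph{contains} $H$ if some subtournament of $T$ is isomorphic to $H$, and that $T$ is \emph{$H$-free} otherwise. A set $\mathcal H$ of tournaments is \emph{heroic} if the tournaments containing no member of $\mathcal H$ have bounded chromatic number. A tournament $H$ is a \emph{hero} if $\{H\}$ is heroic, and a \emph{$D$-hero} if $\{D,H\}$ is heroic. The heroes were determined by Berger et al.~\cite{hero}.

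We follow the notation of Kim and Kim~\cite{KK}. We write $u\to v$ for an arc, and $X\Rightarrow Y$ if all arcs between $X$ and $Y$ go from $X$ to $Y$. For tournaments, $T_1\Rightarrow T_2$ also denotes their disjoint union with these arcs added. The tournament $\D(T_1,\dots,T_{2n-1})$ consists of disjoint copies of $T_1,\dots,T_{2n-1}$ such that, for $i<j$, we have $T_j\Rightarrow T_i$ if $i$ and $j$ are both odd, and $T_i\Rightarrow T_j$ otherwise. Let $L_k$ be the transitive tournament on $k\ge1$ vertices, let $I=L_1$, and let $U_n=\D(I,\dots,I)$ with $2n-1$ terms. Thus $C=U_2$ is the cyclic triangle. Let $D_1=A_1=I$ and
\[
D_n=\D(I,D_{n-1},D_{n-1}),\qquad A_n=\D(I,A_{n-1},I,\dots,A_{n-1},I),
\]
where the last expression has $2n-1$ terms. Let $\mathcal D$ be the class of subtournaments of the tournaments $D_n$, and let $\mathcal D'$ consist of the members of $\mathcal D$ that contain $D_3$. The \emph{complement} of a tournament is obtained by reversing all arcs.

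\subsection{Earlier work}

\begin{THM}[Kim and Kim~\cite{KK}]\label{KK}
Every heroic set meets $\mathcal D$, and a member of $\mathcal D$ is a hero if and only if it is not in $\mathcal D'$. Moreover, the following hold for each $D\in\mathcal D'$.
\begin{itemize}
\item[(a)] Every $D$-hero has one of these forms, where $H_1,H_2,H'$ are $D$-heroes:
\begin{itemize}
\item[1)] $I$;
\item[2)] $H_1\Rightarrow H_2$;
\item[3)] $\D(I,L_k,H')$ or $\D(I,H',L_k)$;
\item[4)] $\D(L_{k_1},I,L_{k_2},L_{k_3},I)$ or $\D(I,L_{k_1},L_{k_2},I,L_{k_3})$;
\item[5)] $\D(I,H',L_{k_1},L_{k_2},I)$ or $\D(I,L_{k_1},L_{k_2},H',I)$;
\item[6)] $\D(I,L_{k_1},L_{k_2},I,L_{k_3},L_{k_4},I)$.
\end{itemize}
\item[(b)] Every tournament of the form 1), 2) or 3) is a $D$-hero.
\end{itemize}
\end{THM}

Of the tournaments in 4)--6), Kim and Kim settled one: using a theorem of Liu~\cite{liu}, they showed that $U_3$ is a $D$-hero. They asked for which $D\in\mathcal D'$ the same is true of $U_4$.

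Later progress has used backedge graphs. An \emph{ordered tournament} is a tournament with a linear order $<$ on its vertices. In its \emph{backedge graph} $G$, two vertices $u<v$ are adjacent when $v\to u$. Stable sets of $G$ are transitive, so $\chi(T)\le\chi(G)$. The following recent theorem reduces the study of heroic sets to backedge graphs of bounded clique number.

\begin{THM}[Crew, Fan, Koerts, Moore and Spirkl~\cite{crew}]\label{crew}
For each $n$ there is $w$ such that every tournament containing neither $A_n$ nor $D_n$ has an ordering whose backedge graph has clique number at most $w$.
\end{THM}

Aboulker, Aubian, Charbit and Lopes~\cite{AACL} call $H$ \emph{$\vec\chi$-binding} if the chromatic number of an $H$-free tournament is bounded in terms of the least clique number of its backedge graphs. They conjectured that this holds whenever some backedge graph of $H$ is a forest. Aubian~\cite{aubian} disproved the conjecture, and Aubian and Coulomb~\cite{AC} gave further examples of tournaments with and without the property.

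\subsection{Heroic sets of size two}

\begin{DEF}
Let $\K$ be the smallest class of tournaments such that
\begin{itemize}
\item $I\in\K$;
\item for all $k_1,k_2,k_3\ge1$, the class $\K$ contains
\[
\D(L_{k_1},I,L_{k_2},L_{k_3},I),\quad \D(I,L_{k_1},L_{k_2},L_{k_3},I)\quad\text{and}\quad \D(I,L_{k_1},L_{k_2},I,L_{k_3});
\]
\item if $H_1,H_2\in\K$ and $k\ge 1$, then $\K$ contains $H_1\Rightarrow H_2$, $\D(I,L_k,H_1)$ and $\D(I,H_1,L_k)$.
\end{itemize}
\end{DEF}

Our main theorem replaces the necessary condition of Theorem~\ref{KK} by a characterization. The answer does not depend on $D$.

\begin{THM}\label{main}
Let $D\in\mathcal D'$. A tournament is a $D$-hero if and only if it belongs to $\K$.
\end{THM}

Together with the first sentence of Theorem~\ref{KK}, this settles the case of two tournaments.

\begin{COR}
A set of two tournaments is heroic if and only if one of them is a hero, or one belongs to $\mathcal D$ and the other to $\K$.
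\end{COR}

Theorem~\ref{main} rests on two results. The first, proved in Section~\ref{SEC:neg}, removes all of 6) from the list, and all of 5) in which $H'$ is not transitive. In particular, $U_4$ is a $D$-hero for no $D\in\mathcal D'$.

\begin{THM}\label{neg}
There are tournaments of arbitrarily large chromatic number that contain none of $D_3$, $U_4$ and $\D(I,I,I,C,I)$.
\end{THM}

The second deals with everything that remains.

\begin{THM}\label{pos}
Let $H$ be one of $\D(L_k,I,L_k,L_k,I)$, $\D(I,L_k,L_k,L_k,I)$ and $\D(I,L_k,L_k,I,L_k)$. For each $w$ there is $c$ such that, if $G$ is the backedge graph of an $H$-free ordered tournament and $\omega(G)\le w$, then $\chi(G)\le c$.
\end{THM}

Thus these three families are $\vec\chi$-binding. The examples for Theorem~\ref{neg} have triangle-free backedge graphs, so $U_4$ and $\D(I,I,I,C,I)$ are not $\vec\chi$-binding. We have not compared these statements with the examples of~\cite{aubian,AC} case by case, and individual tournaments may also occur there.

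Theorem~\ref{pos} is proved in Sections~\ref{SEC:tools}--\ref{SEC:pos}. The main step is a reduction to backedge graphs with no large complete bipartite subgraph. In Section~\ref{SEC:main} we deduce Theorem~\ref{main}, and describe $\K$ by eleven excluded subtournaments.

\section{Tournaments with large chromatic number}\label{SEC:neg}

In an ordered graph, a \emph{right neighbor} of $v$ is a neighbor that comes after $v$, and a \emph{left neighbor} is one that comes before. For sets, $X<Y$ means that $x<y$ for all $x\in X$ and $y\in Y$.

We first build a graph $B_n$, and then pass to its line digraph. The graph $B_n$ is a variant of Burling's construction~\cite{burling}, presented as the graph of an on-line coloring game in the manner of Krawczyk and Walczak~\cite{KW}.

\medskip\noindent{\bf Construction of $B_n$.}
Read a sequence $(d_1,\dots,d_j)$ of non-negative integers as instructions for an initially empty stack: at step $i$, remove the top $d_i$ entries and then put $i$ on top. The sequence is \emph{valid} if every step can be carried out. The vertices of $B_n$ are the valid sequences of lengths $1,\dots,n$. A sequence of length $j$ is adjacent to its prefix of length $i$ if the entry $i$ is removed at step $j$, and there are no other edges. Order the vertices lexicographically, with each sequence before its extensions. The sequences with a given prefix then form an interval.

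\begin{LEM}\label{stack}
If $x\le x'<y<y'$, and $xy$ and $x'y'$ are edges of $B_n$, then $y$ is not a prefix of $y'$. Also, $\chi(B_n)\ge k$ whenever $n\ge 2^k-1$.
\end{LEM}

\begin{proof}
If $y$ is a prefix of $y'$, then all four sequences are prefixes of $y'$, of lengths $i\le i'<j<j'$ say. Just before step $j$, the entry $i'$ is on the stack, at or above the entry $i$. Step $j$ removes $i$, so it removes $i'$. This is impossible, since $i'$ is removed at step $j'$.

Now fix a proper coloring of $B_n$, and give a stack entry $i$ the color of the prefix of length $i$. We claim that every valid sequence of length at most $n-(2^k-1)$, including the empty one, can be extended by at most $2^k-1$ steps so that no old entry is removed and the new entries left on the stack have at least $k$ colors. For $k=1$, append $0$. To pass from $k$ to $k+1$, apply the claim twice, obtaining sets $P$ and then $Q$ of new entries. If $P\cup Q$ has more than $k$ colors, we are done. Otherwise $P$ and $Q$ have the same $k$ colors. Append one step that removes exactly $Q$. The new entry has a color not used on $Q$, so together with $P$ it gives $k+1$ colors.
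\end{proof}

\noindent{\bf Construction of $T_n$.}
For an edge $e=xy$ of $B_n$ with $x<y$, put $t(e)=x$ and $h(e)=y$. The graph $G_n$ has vertex set $E(B_n)$, ordered by $t$ with ties broken arbitrarily, and $e<f$ are adjacent when $h(e)=t(f)$. Let $T_n$ be the ordered tournament with backedge graph $G_n$.

\medskip
A \emph{block} is a set of the form $\{e:t(e)=x\}$. Blocks are stable intervals of $G_n$, and the right neighbors of any vertex form a block. A vertex is \emph{mixed} on a set if it has both an in-neighbor and an out-neighbor there.

\begin{LEM}\label{rules}
The graph $G_n$ is triangle-free, and the following hold.
\begin{itemize}
\item[(a)] Two vertices with a common right neighbor have the same right neighbors. A vertex outside a block and mixed on it comes after the block.
\item[(b)] Let $q<q'$ be adjacent in $G_n$. If $v\Rightarrow\{q,q'\}$ then $v<q'$, and if $\{q,q'\}\Rightarrow v$ then $q<v$.
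\item[(c)] A vertex that comes after all three vertices of a cyclic triangle has at most one out-neighbor in it.
\end{itemize}
\end{LEM}

\begin{proof}
Triangle-freeness and (a) follow from the description of right neighborhoods, and (b) follows from triangle-freeness. For (c), let $\{x,y,z\}$ be a cyclic triangle preceding $v$, with $v\Rightarrow\{x,y\}$ and $x<y$. Then $x$ and $y$ are left neighbors of $v$, so they are non-adjacent, and $x\to y\to z\to x$. If $x<z$, then $z$ is a right neighbor of $x$, and hence of $y$ by (a), contrary to $y\to z$. So $z<x<y$, and $z$ is adjacent to $y$. Since $h(x)=h(y)$, we have $t(x)\ne t(y)$, and thus $t(z)\le t(x)<t(y)<t(v)$. Now $t(z)t(y)$, $t(x)t(v)$ and $t(y)t(v)$ are edges of $B_n$, contrary to Lemma~\ref{stack}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{neg}]
We show that the tournaments $T_n$ have the required properties.

\step{1}{$\chi(T_n)\ge\frac12\log_2\chi(B_n)$.}
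Given a proper coloring of $G_n$, assign to $x\in V(B_n)$ the set of colors on its block. If $xy$ is an edge of $B_n$ with $x<y$, then the color of $xy$ is in the set of $x$ and not in that of $y$. This gives the well-known bound $\chi(G_n)\ge\log_2\chi(B_n)$. If $e<f<g$ and $ef,fg\in E(G_n)$, then $\{e,f,g\}$ is a cyclic triangle. So within a transitive set no vertex has both a left and a right neighbor, and the set induces a bipartite graph. Hence $\chi(G_n)\le2\chi(T_n)$.

\step{2}{$T_n$ is $D_3$-free.}
Suppose that $v\Rightarrow C_1\Rightarrow C_2\Rightarrow v$ for cyclic triangles $C_1,C_2$. Choose adjacent $p<p'$ in $C_1$ and adjacent $q<q'$ in $C_2$. Lemma~\ref{rules}(b) gives $p<q<v<p'$. So $p'$ is a right neighbor of both $p$ and $q$, while $v$ is a right neighbor of $p$ only. This contradicts Lemma~\ref{rules}(a).

\step{3}{$T_n$ is $\D(I,I,I,C,I)$-free.}
Suppose there is a copy, with parts $v_1,v_2,v_3,C,v_5$, and choose adjacent $q<q'$ in $C$. By Lemma~\ref{rules}(c), some $v_i$ with $i\le3$ comes after $v_5$. For every such $i$, Lemma~\ref{rules}(b) gives $q<v_5<v_i<q'$. Then $q'$ is a right neighbor of $q$ and of $v_5$, and $v_i$ is a right neighbor of $q$. Hence $v_i\to v_5$, that is, $i=2$. So $v_3<v_5<v_2$, and these vertices form a triangle of $G_n$, a contradiction.

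\step{4}{$T_n$ is $U_4$-free.}
Suppose that $v_1,\dots,v_7$ form a copy, numbered as in the definition. We consider only these seven vertices, and restrict all blocks to them. The indices of their in-neighbors are as follows.
\[
\begin{array}{c|c|c|c|c|c|c}
v_1&v_2&v_3&v_4&v_5&v_6&v_7\\\hline
3,5,7&1&2,5,7&1,2,3&2,4,7&1,2,3,4,5&2,4,6
\end{array}
\]
The in-neighbors of the first vertex form a block. So the first vertex is not $v_4$ or $v_6$, because $\{v_1,v_2,v_3\}$ is a cyclic triangle. In each row of the next table, the vertices $x,y$ lie outside this block and are mixed on it, so they come after it. The vertices $u,u'$ lie in the block, $x$ is a right neighbor of both, and $y$ is a right neighbor of $u'$ only. This contradicts Lemma~\ref{rules}(a).
\[
\begin{array}{c|c|c}
\text{first vertex}&u,\ u'&x,\ y\\\hline
v_1\text{ or }v_3&v_5,\ v_7&v_4,\ v_6\\
v_5&v_2,\ v_4&v_1,\ v_3\\
v_7&v_4,\ v_6&v_3,\ v_5
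\end{array}
\]
Hence $v_2$ is first, and $\{v_1\}$ is a block. The in-neighbors of the second vertex, other than $v_2$, also form a block. So the second vertex is not $v_4$ or $v_6$, and the first row of the table shows that it is not $v_1$.

If $v_5$ is second, then $\{v_4,v_7\}$ is a block. Both $v_1$ and $v_3$ are mixed on it, so both are right neighbors of $v_4$. This is impossible, since $\{v_1\}$ is a block.

If $v_7$ is second, then $\{v_4,v_6\}$ is a block, and $v_5$ comes after it. As $v_5$ is a right neighbor of $v_6$ and not of $v_4$, these two have no common right neighbor. So $v_1$ and $v_3$ come before the block. Then $v_5$ comes after $v_1,v_2,v_3$, contrary to Lemma~\ref{rules}(c).

Therefore $v_3$ is second, and $\{v_5,v_7\}$ is a block. As in the previous case, $v_6$ comes after this block and $v_4$ comes before it. By Lemma~\ref{rules}(c) applied to $v_7$, the vertex $v_1$ comes after it. Writing $t_i=t(v_i)$, we have $t_3\le t_4<t_7<t_1$, and $t_3t_7$, $t_4t_1$, $t_7t_6$ are edges of $B_n$. In particular, $t_7$ is a prefix of $t_6$. If $v_6<v_1$, then $t_6t_1$ is an edge, and $t_6$ is a prefix of $t_1$. Otherwise $t_7<t_1\le t_6$. In both cases $t_7$ is a prefix of $t_1$, contrary to Lemma~\ref{stack}.
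\end{proof}

\section{Ordered graphs and zigzags}\label{SEC:tools}

Two disjoint vertex sets of a graph are \emph{complete} if all edges between them are present, and \emph{anticomplete} if none are. In an ordered graph, we write $X\sim Y$ if $X<Y$ and the two sets are complete. We then call $(X,Y)$ a \emph{biclique}; it has \emph{size} $n$ if $|X|=|Y|=n$. We say that $X$ \emph{misses} $Y$ if no vertex of $X$ has a right neighbor in $Y$.

The following is checked directly from the definition of $\D$. Here a set stands for the transitive tournament that it induces.

\begin{OBS}\label{patterns}
Let $X_1<\dots<X_5$ be non-empty stable sets in the backedge graph of an ordered tournament, any two of them complete or anticomplete. Let $E$ be the set of pairs $ij$ such that $X_i\sim X_j$. Then the union of the five sets induces
\begin{itemize}
\item[(a)] $\D(X_4,X_1,X_3,X_5,X_2)$ if $E=\{14,25\}$;
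\item[(b)] $\D(X_3,X_4,X_2,X_5,X_1)$ if $E=\{14,15,24\}$;
\item[(c)] $\D(X_5,X_1,X_4,X_2,X_3)$ if $E=\{15,24,25\}$;
\item[(d)] $\D(X_1,X_2,X_3,X_4,X_5)$ if $E=\{13,15,35\}$.
\end{itemize}
\end{OBS}

\begin{LEM}\label{clean}
For all $w,r,k$ there is $f_w(r,k)\ge k$ with the following property. Any $r$ sets of at least $f_w(r,k)$ vertices in an ordered graph with clique number at most $w$ have stable $k$-subsets such that, of any two of these subsets, one precedes the other, and the two are complete or anticomplete.
\end{LEM}

\begin{proof}
Given two sets of size $2n$, take the first $n$ vertices of the one whose $n$th vertex comes no later, and the last $n$ vertices of the other. Apply this and the bipartite Ramsey theorem to each pair of sets in turn, and then apply Ramsey's theorem within each set.
\end{proof}

We call this \emph{cleaning} the sets to size $k$.

Our counting tool is a theorem on generalized Davenport--Schinzel sequences. Valtr~\cite{valtr} used such sequences in a similar way to find pairwise crossing edges in drawings of graphs.

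\begin{THM}[Klazar and Valtr~\cite{KV}]\label{KV}
For all $m,q$ there is $c$ with the following property. If a sequence over $n$ symbols has length more than $cn$, and any $m$ consecutive terms are distinct, then it has a subsequence
\[
x_1^q\cdots x_m^q\;x_m^q\cdots x_1^q\;x_1^q\cdots x_m^q
\]
with $x_1,\dots,x_m$ distinct, where $x^q$ denotes $q$ copies of $x$.
\end{THM}

Let $(X_\lambda:\lambda\in\Lambda)$ be a family of subsets of a finite ordered set. An \emph{$m$-zigzag} consists of distinct $\lambda_1,\dots,\lambda_m\in\Lambda$ and $m$-sets $X_j^1,X_j^2,X_j^3\subseteq X_{\lambda_j}$ such that
\[
X_1^1<\dots<X_m^1<X_m^2<\dots<X_1^2<X_1^3<\dots<X_m^3 .
\]
This notion is invariant under reversing the order.

\begin{LEM}\label{zigzag}
For each $m$ there is $c$ with the following property. Suppose that $(X_\lambda:\lambda\in\Lambda)$ has no $m$-zigzag, that $\Lambda'\subseteq\Lambda$, and that $J_1,\dots,J_n$ are disjoint intervals. Then at most $c(n+|\Lambda'|)$ pairs $(i,\lambda)$ with $\lambda\in\Lambda'$ satisfy $J_i\cap X_\lambda\neq\emptyset$.
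\end{LEM}

\begin{proof}
Go through the intervals from left to right. For each, write down every $\lambda\in\Lambda'$ whose set meets it, except those among the last $m-1$ terms written for earlier intervals. At most $(m-1)n$ pairs are omitted, and any $m$ consecutive terms are distinct. Suppose that the sequence contains the pattern of Theorem~\ref{KV} with $q=m+2$. The $m+2$ terms of each of its $3m$ runs come from different intervals. Discarding the first and last term of each run, and choosing an element for each remaining term, gives an $m$-zigzag. So the length of the sequence is at most a constant times $|\Lambda'|$.
\end{proof}

\section{Removing large bicliques}\label{SEC:dense}

Let $W_k=\D(L_k,L_k,L_k,L_k,L_k)$.

\begin{THM}\label{dense}
For all $k,w,\tau$ there is $n$ with the following property. Let $G$ be the backedge graph of a $W_k$-free ordered tournament. Suppose that $\omega(G)\le w$ and that the neighborhood of each vertex induces a $\tau$-colorable graph. Then $V(G)$ can be partitioned into at most $n$ sets, none of which contains a biclique of size $n$.
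\end{THM}

The plan is to find a family of sets of bounded chromatic number such that every large biclique has many vertices of each side in one of them. We choose the family so that Lemma~\ref{zigzag} applies, which allows us to color all its members simultaneously. Starting from a maximal family of bicliques is in the spirit of the template method of Kierstead and Penrice~\cite{KP}. The first step of the proof is a device of McGuinness~\cite{mcg}.

\begin{proof}
Throughout, \emph{bounded} means bounded by a function of $k,w,\tau$. Choose $h$ so that any $h$ vertices include a stable $k$-set, and let $g=h+4k(\tau+1)$. Cut $V(G)$ into consecutive intervals, each inducing a graph of chromatic number exactly $g$, except that the last may have less. Color these intervals properly, using two disjoint palettes of $g$ colors alternately. It suffices to partition one color class $V$.

Between the ends of any edge in $V$ lies a whole interval of chromatic number $g$. Deleting $4k$ vertices and their neighbors leaves at least $h$ vertices of this interval. Hence:
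\begin{itemize}
\item[$(*)$] if $X\sim Y$ for non-empty $X,Y\subseteq V$, and $S\subseteq V(G)$ has at most $4k$ vertices, then there is a stable $k$-set $F\subseteq V(G)\setminus S$, anticomplete to $S$, with $X<F<Y$.
\end{itemize}
From now on, all sets except those supplied by $(*)$ are subsets of $V$. Put
\[
\Rt(X)=\{v\in V:X\sim\{v\}\},\qquad \Lf(X)=\{v\in V:\{v\}\sim X\}.
\]
Reversing both the order and all arcs preserves $G$ and the hypotheses, since $W_k$ is isomorphic to its complement. So each statement below has a \emph{mirror image}, with left and right exchanged. Let $a=f_w(5,k)$.

\step{1}{There are no sets $X,Y$ and $Z_1<Z_2<Z_3$, each of size at least $a$, such that $X\sim Z_1\cup Z_2\cup Z_3$, $Y\sim Z_2$, and $Y$ misses $Z_1\cup Z_3$.}
Suppose there are, and clean them to size $k$. No three of the five sets are pairwise complete, for otherwise two applications of $(*)$ and Observation~\ref{patterns}(d) would give $W_k$. So $X$ is anticomplete to $Y$, and $Z_1,Z_2,Z_3$ are pairwise anticomplete. If $X<Y$, use $(*)$ to find $F$ with $X<Y<F<Z_2<Z_3$; then Observation~\ref{patterns}(b) gives $W_k$. If $Y<X$, find $F$ with $Y<X<F<Z_1<Z_2$; then Observation~\ref{patterns}(c) gives $W_k$. This proves (1).

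\medskip
For $p\ge a$, the bipartite Ramsey theorem gives $b(p)\ge p$ such that any sets $Y,Z_1,Z_3$ of size at least $b(p)$ have $p$-subsets $Y',Z_1',Z_3'$ for which, for $i=1,3$, either $Y'\sim Z_i'$ or $Y'$ misses $Z_i'$. Let $E_p(X)$ consist of the first $b(p)$ and the last $b(p)$ vertices of $\Rt(X)$, or of all of $\Rt(X)$ if it has fewer than $2b(p)$ vertices.

\step{2}{Let $a\le q\le p$. Suppose that $X\sim Z$ and $Y\sim Z$, where $|X|\ge a$, $|Y|\ge b(p)$ and $|Z|\ge2q$. Then $Y'\sim Z'$ for some $p$-set $Y'\subseteq Y$ and some $q$-set $Z'\subseteq E_p(X)$.}
This is clear if $|Z\cap E_p(X)|\ge q$. Otherwise $Z_2=Z\setminus E_p(X)$ has at least $a$ vertices. It lies between the set $Z_1$ of the first $b(p)$ vertices of $\Rt(X)$ and the set $Z_3$ of the last $b(p)$. Take $Y',Z_1',Z_3'$ as above. By (1), $Y'$ does not miss both $Z_1'$ and $Z_3'$. This proves (2).

\medskip
A family $(Z_i)$ is \emph{right $(p,m)$-scattered} if, for every $a$-set $X$, at most $m$ indices $i$ satisfy $|Z_i\cap\Rt(X)|\ge p$. \emph{Left $(p,m)$-scattered} families are defined in the same way, using $\Lf$. The next claim passes this property across bicliques. It is important that the new threshold $2a$ does not depend on $p$.

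\step{3}{Let $p\ge a$, and let $Y_i\sim Z_i$ and $|Y_i|\ge b(p)$ for all $i$. If $(Y_i)$ is left $(p,m)$-scattered, then $(Z_i)$ is right $\big(2a,\,m\binom{2b(p)}{a}\big)$-scattered.}
Fix an $a$-set $X$. If $|Z_i\cap\Rt(X)|\ge2a$, then (2) with $q=a$ gives an $a$-set $Z'\subseteq E_p(X)$ with $|Y_i\cap\Lf(Z')|\ge p$. Each such $Z'$ serves at most $m$ indices. This proves (3).

\medskip
Choose $r$ so that every $16$-coloring of the pairs from an $r$-set has a monochromatic subset of size $\max\{3,w+1\}$. Put
\[
t=\max\{b(2a),f_w(3r,2a)\},\qquad p_0=f_w(6,2t),\qquad s=\max\{b(p_0),b(t)\}.
\]
A \emph{brick} is a biclique of size $s$. Bricks $(Y,Z)$ and $(Y',Z')$ \emph{touch} if there is a biclique of size $2t$ whose left side lies in $Y$ and right side in $Z'$, or one whose left side lies in $Y'$ and right side in $Z$. Fix a maximal family of pairwise non-touching bricks $(Y_i,Z_i)$. Every brick touches itself, so every brick touches a member of this family.

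\step{4}{For some bounded $m_1$, the family $(Y_i)$ is left $(2a,m_1)$-scattered and the family $(Z_i)$ is right $(2a,m_1)$-scattered.}
Suppose that $X$ is an $a$-set and $|Z_i\cap\Rt(X)|\ge p_0$ for three indices $i$. Clean these three intersections and the three corresponding sets $Y_i$ to size $2t$. Name the resulting sets $Z_i'$ and $Y_i'$, numbered so that $Z_1'<Z_2'<Z_3'$. Since the bricks do not touch, $Y_2'$ misses $Z_1'\cup Z_3'$, contrary to (1). So $(Z_i)$ is right $(p_0,2)$-scattered, and symmetrically $(Y_i)$ is left $(p_0,2)$-scattered. As $s\ge b(p_0)$, claim (4) follows from (3) and its mirror image.

\medskip
A \emph{label of the first kind} is a biclique $(Y,Z)$ of size $t$ such that $Y\subseteq Y_i$ for some $i$ and $Z\subseteq E_t(Y)$. \emph{Labels of the second kind} are defined by the mirror image of this condition. Let $\Lambda$ be the set of all labels. For $\lambda=(Y_\lambda,Z_\lambda)\in\Lambda$, put
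\[
P_\lambda=\Lf(Z_\lambda),\qquad Q_\lambda=\Rt(Y_\lambda).
\]

\step{5}{For some bounded $m_0\ge1$, the families $(Y_\lambda)$ and $(P_\lambda)$ are left $(2a,m_0)$-scattered, and $(Z_\lambda)$ is right $(2a,m_0)$-scattered.}
Each $i$ gives rise to a bounded number of labels. So for labels of the first kind, the assertion about $(Y_\lambda)$ follows from (4). The assertion about $(Z_\lambda)$ then follows from (3), since $t\ge b(2a)$. Labels of the second kind are symmetric. Finally, the assertion about $(P_\lambda)$ follows from that about $(Z_\lambda)$ by the mirror image of (3).

\step{6}{For every brick $(Y^*,Z^*)$ there is a label $\lambda$ with $|Y^*\cap P_\lambda|\ge t$ and $|Z^*\cap Q_\lambda|\ge t$.}
The brick touches some $(Y_i,Z_i)$. By symmetry, we may assume that $Y\sim Z^0$ for a $t$-set $Y\subseteq Y_i$ and a $2t$-set $Z^0\subseteq Z^*$. We also have $Y^*\sim Z^0$. By (2) with $p=q=t$, there are $t$-sets $Y'\subseteq Y^*$ and $Z\subseteq E_t(Y)$ with $Y'\sim Z$. Then $\lambda=(Y,Z)$ is a label, $Y'\subseteq P_\lambda$ and $Z^0\subseteq Q_\lambda$. This proves (6).

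\step{7}{For some bounded $m$, neither $(P_\lambda)$ nor $(Q_\lambda)$ has an $m$-zigzag.}
Let $d=m_0\binom{2t}{a}$ and $m=\max\{t,r(2d+1)\}$. By symmetry, suppose that $(Q_\lambda)$ has an $m$-zigzag, with labels $\lambda_j$ and sets $X_j^1,X_j^2,X_j^3$. Put $X_j^0=Y_{\lambda_j}$. Since $X_j^0<X_j^1$, every set $X_j^0$ precedes all the sets $X_l^2$ and $X_l^3$. Shrink the sets $X_j^2$ and $X_j^3$ to size $t$.

Say that $j$ \emph{conflicts with} $l\ne j$ if $|X_l^0\cap\Lf(Z)|\ge2a$ for some $a$-set $Z\subseteq X_j^2\cup X_j^3$. By (5), each $j$ conflicts with at most $d$ indices. So there are $r$ indices with no conflicts among them. Clean their $3r$ sets $X_j^0,X_j^2,X_j^3$ to size $2a$. Now $X_l^0$ is anticomplete to $X_j^2\cup X_j^3$ whenever $l\neq j$.

Color each pair $j<l$ of these indices by recording whether $X_j^0<X_l^0$ and, for $e=0,2,3$, whether $X_j^e$ is complete to $X_l^e$. Since $\omega(G)\le w$, the choice of $r$ gives three indices, which we rename $1,2,3$ in order, with two properties: for each $e\in\{0,2,3\}$ the sets $X_1^e,X_2^e,X_3^e$ are pairwise anticomplete, and the sets $X_1^0,X_2^0,X_3^0$ occur in increasing or in decreasing order. Observation~\ref{patterns}(a) applies to
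\[
X_1^0<X_2^0<X_3^0<X_1^3<X_2^3\qquad\text{or}\qquad X_3^0<X_2^0<X_1^0<X_3^2<X_2^2,
\]
respectively, and gives $W_k$. This proves (7).

\medskip
Put $X_\lambda=P_\lambda\cup Q_\lambda$. This set lies in the union of two neighborhoods, so it has a proper coloring $\psi_\lambda$ with colors $1,\dots,2\tau$. By (7), the family $(X_\lambda)$ satisfies the conclusion of Lemma~\ref{zigzag} for some bounded integer $c\ge1$.

Taking the intervals to be single vertices, we see that the incidence graph between $V$ and the sets $X_\lambda$ is $2c$-degenerate. Orient it with all out-degrees at most $2c$, and let $X_\lambda'$ consist of the vertices of $X_\lambda$ directed towards $\lambda$. Then $|X_\lambda\setminus X_\lambda'|\le2c$, and each vertex lies in at most $2c$ of the sets $X_\lambda'$.

\step{8}{$V$ can be partitioned into a bounded number of sets, each of which meets every $X_\lambda'$ in a stable set.}
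Let $M$ be the graph on $\Lambda$ in which $\lambda$ and $\mu$ are adjacent if $X'_\lambda\cap X'_\mu\ne\emptyset$. Let $\Lambda'\subseteq\Lambda$ be non-empty. Cut $V$ greedily into $\ell$ consecutive intervals, each as long as possible subject to meeting at most $4c$ of the sets $X_\lambda'$ with $\lambda\in\Lambda'$. Every interval but the last meets more than $2c$ of them. Hence $2c(\ell-1)\le c(\ell+|\Lambda'|)$, and so $\ell\le3|\Lambda'|$. It follows that $\Lambda'$ spans at most $\ell\binom{4c}{2}\le24c^2|\Lambda'|$ edges of $M$. Thus $M$ has a proper coloring $\phi$ with $48c^2+1$ colors.

Partition $V$ according to the value of
\[
\Phi(v)=\{(\phi(\lambda),\psi_\lambda(v)):\lambda\in\Lambda,\ v\in X_\lambda'\}.
\]
There are boundedly many values. If $v\in X_\lambda'$, then $(\phi(\lambda),\psi_\lambda(v))$ is the only member of $\Phi(v)$ with first coordinate $\phi(\lambda)$. So adjacent vertices of $X_\lambda'$ have different values. This proves (8).

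\medskip
Finally, suppose that a part of this partition contains a biclique $(Y,Z)$ of size $sm_0(2c+1)$. Split it into $m_0(2c+1)$ disjoint bricks, and choose a label for each by (6). Let $Z'$ be an $a$-subset of $Z$. Each chosen label $\lambda$ satisfies $|P_\lambda\cap\Lf(Z')|\ge t\ge2a$, so by (5) at most $m_0$ different labels are chosen. Some label $\lambda$ is therefore chosen at least $2c+1$ times. Then $X_\lambda$ contains more than $2c$ vertices of each of $Y$ and $Z$. So $X_\lambda'$ meets both $Y$ and $Z$, contrary to (8).
\end{proof}

\section{Proof of Theorem~\ref{pos}}\label{SEC:pos}

It remains to treat backedge graphs with no large biclique.

\begin{LEM}\label{sparse}
For all $k,n$ there is $c$ with the following property. If the backedge graph $G$ of an ordered tournament $T$ has no biclique of size $n$, and $\chi(G)>c$, then $T$ contains both $\D(L_k,I,L_k,L_k,I)$ and $\D(I,L_k,L_k,L_k,I)$.
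\end{LEM}

\begin{proof}
The graph $G$ has no subgraph $K_{2n,2n}$, since the halving argument in Lemma~\ref{clean} would turn one into a biclique of size $n$. So Ramsey's theorem gives $h$ and $r$, depending only on $k$ and $n$, such that
\begin{itemize}
\item any $h$ vertices of $G$ include a stable $k$-set, and
\item among any $r$ disjoint sets of $2h+1$ vertices, some $k+2$ are pairwise anticomplete.
\end{itemize}
For the second statement, number the vertices of each set. Color each pair of sets by the numbers of the ends of some edge between them, or by a special color if there is no such edge. A monochromatic collection of $4n$ sets in a non-special color would give $K_{2n,2n}$.

Let $m=\max\{h,r^2\}$ and $q=r(h+1)$. Obtain $G'$ from $G$ by deleting, for each vertex, the edges to its first $q$ left neighbors, or to all of them if there are fewer. The deleted edges form a $q$-degenerate graph, so $\chi(G)\le(q+1)\chi(G')$. If the family of right neighborhoods in $G'$ has no $m$-zigzag, then Lemma~\ref{zigzag}, applied with single vertices as intervals, bounds the degeneracy of $G'$ and hence $\chi(G)$. So for large $c$ there is an $m$-zigzag.

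Its $m$ indices are vertices, and they precede all its sets $X_j^2$ and $X_j^3$. By the Erd\H{o}s--Szekeres theorem, $r$ of these vertices occur in increasing or in decreasing order. Using the sets $X_j^3$ or $X_j^2$ accordingly, we find vertices $u_i$ and $h$-sets $Z_i$ with
\[
u_1<\dots<u_r<Z_1<\dots<Z_r,
\]
such that $u_i$ is adjacent in $G'$ to every vertex of $Z_i$. Choose $z_i\in Z_i$. The edge $u_iz_i$ was not deleted, so $z_i$ has $q$ neighbors in $G$ that come before $u_i$. Among them choose an $h$-set $Y_i$, in such a way that the sets $Y_i\cup\{u_i\}\cup Z_i$ are pairwise disjoint. Some $k+2$ of these sets are pairwise anticomplete in $G$. Renumber them $1,\dots,k+2$, keeping their order.

Let $F=\{u_3,\dots,u_{k+2}\}$, and choose stable $k$-sets $Y_1'\subseteq Y_1$, $Z_1'\subseteq Z_1$ and $Z_2'\subseteq Z_2$. Observation~\ref{patterns}(a) applies to both
\[
\{u_1\}<\{u_2\}<F<Z_1'<Z_2'\qquad\text{and}\qquad Y_1'<\{u_2\}<F<\{z_1\}<Z_2',
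\]
and gives the two required tournaments.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pos}]
The third tournament is the complement of the first, and reversing all arcs together with the order preserves the backedge graph. So we may assume that $H$ is one of the first two. We use induction on $w$, the case $w=1$ being trivial. Every neighborhood in $G$ has clique number at most $w-1$, so its chromatic number is at most some $\tau$ depending only on $k$ and $w$. Since $W_k$ contains $H$, Theorem~\ref{dense} partitions $V(G)$ into at most $n$ sets containing no biclique of size $n$, where $n$ depends only on $k$ and $w$. Lemma~\ref{sparse} bounds the chromatic number of each of these sets.
\end{proof}

\section{Characterization of $D$-heroes}\label{SEC:main}

\begin{proof}[Proof of Theorem~\ref{main}]
Note that every subtournament of a $D$-hero is a $D$-hero.

First let $H$ be one of the three tournaments in Theorem~\ref{pos}. The tournament $A_{3k}$ contains $W_k$: divide its $3k$ one-vertex terms into three groups of $k$ consecutive ones, and take a copy of $L_k$ from each of the two terms $A_{3k-1}$ that separate these groups. Hence, for large $n$, the tournament $A_n$ contains $H$ and $D_n$ contains $D$. By Theorem~\ref{crew}, every tournament containing neither $D$ nor $H$ has a backedge graph of bounded clique number. By Theorem~\ref{pos}, it has bounded chromatic number. So $H$ is a $D$-hero for every $k$. With Theorem~\ref{KK}(b), it follows that every member of $\K$ is a $D$-hero.

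Conversely, let $H$ be a $D$-hero. We show that $H\in\K$ by induction on $|V(H)|$. The tournament $D_3$ is isomorphic to its complement, so the tournaments of Theorem~\ref{neg} and their complements are $D$-free. Therefore $H$ contains none of $U_4$, $\D(I,I,I,C,I)$ and $\D(I,C,I,I,I)$. Now apply Theorem~\ref{KK}(a). Form 6) is impossible, and in form 5) the tournament $H'$ must be transitive. So $H\in\K$, by definition in forms 1), 4) and 5), and by the induction hypothesis in forms 2) and 3).
\end{proof}

Berger et al.~\cite{hero} showed that heroes are characterized by five excluded subtournaments. We finish with the analogous statement for $D$-heroes.

A tournament $T$ is \emph{prime} if it has no set $X$ with $1<|X|<|V(T)|$ on which no outside vertex is mixed. We use the standard fact that a strongly connected tournament with at least three vertices arises in a unique way by substituting tournaments, its \emph{parts}, for the vertices of a prime tournament with at least three vertices, its \emph{quotient}.

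Let $S_n$ be the tournament on $\mathbb Z_{2n-1}$ with $i\to j$ when $j-i\in\{1,\dots,n-1\}$. Let $N$ consist of a transitive tournament $x_1,\dots,x_4$, in this order, and a vertex $v$ with $\{x_2,x_4\}\Rightarrow v\Rightarrow\{x_1,x_3\}$. Let $Q_7$ be the Paley tournament on seven vertices, and let $Q_6$ be obtained from it by deleting a vertex. Latka~\cite{latka} proved that the prime $N$-free tournaments with at least three vertices are $Q_6$, $Q_7$, and $S_n$ and $U_n$ for $n\ge2$.

\begin{COR}
Let $D\in\mathcal D'$. A tournament is a $D$-hero if and only if it contains none of
\[
D_3,\quad \D(L_2,L_2,L_2),\quad N,\quad S_3,\quad Q_6,\quad U_4,
\]
and none of the five tournaments obtained from $\D(I,I,I,I,I)$ by replacing one term by $C$.
\end{COR}

\begin{proof}
A strongly connected member of $\K$ other than $I$ either has quotient $C$, with one part $I$ and another part transitive, or has quotient $U_3$, with all parts transitive. The eleven listed tournaments are strongly connected and have neither form. So they are not $D$-heroes, and no $D$-hero contains one of them.

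Conversely, suppose that $H$ contains none of them. We show by induction that $H\in\K$, and may assume that $H\ne I$ is strongly connected. By Latka's theorem, its quotient is $C$ or $U_3$. If it is $C$, then some part is $I$ because $H$ is $\D(L_2,L_2,L_2)$-free, and another part is transitive because $H$ is $D_3$-free. So $H\in\K$.

Otherwise $H=\D(H_1,\dots,H_5)$ with every $H_i$ transitive. We have
\[
H_1\Rightarrow H_2\Rightarrow H_3\cup H_5\Rightarrow H_1\qquad\text{and}\qquad H_1\Rightarrow H_2\cup H_4\Rightarrow H_5\Rightarrow H_1 .
\]
Since $H$ is $\D(L_2,L_2,L_2)$-free, $H_1\neq I$ forces $H_2=H_5=I$. Symmetrically, $H_5\ne I$ forces $H_1=H_4=I$. In every case $H\in\K$.
\end{proof}

\end{document}
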